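\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ip#1#2{\langle #1,#2\rangle}

\title{\bf Complexity and geometry of the\\ Littlewood-Richardson commutor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the symmetry $c^\lambda_{\mu\,\nu}=c^\lambda_{\nu\,\mu}$ can be
realized on hives of size $k$ in $o(k^3)$ operations. Thus the cubic lower
bound that Pak and Vallejo asked for is false. The randomized decision tree
complexity of the standard bijection is $k^2$, up to logarithmic factors. A
cubic bound does hold, with the exact value $\binom k3$, for algorithms made
of symplectic shears.
\end{abstract}

\section{Introduction}

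The Littlewood-Richardson (LR) coefficients have more symmetries than any of
their classical descriptions displays. Pak and Vallejo \cite{pv1} showed that
LR tableaux, the hives of Knutson and Tao \cite{kt}, and Berenstein-Zelevinsky
triangles are related by linear maps, which take $O(k^2)$ operations for
partitions with $k$ parts. So a symmetry that is visible in one of these
languages is cheap in all of them. The exception is the commutativity
$c^\lambda_{\mu\,\nu}=c^\lambda_{\nu\,\mu}$. The bijections known for it take
order $k^3$ operations, and in \cite[\S7]{pv1} the authors raised the problem
of proving a lower bound $\Omega(k^3)$.

These bijections were later shown to coincide, see \cite{dk,hk,akt}; we call
the common map the \emph{commutor}. It is equivalent, under linear cost
reductions, to the RSK correspondence, the Sch\"utzenberger involution, jeu de
taquin and tableau switching \cite{pv2}. The problem therefore concerns a
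large part of tableau combinatorics. As far as we know, no $o(k^3)$ bound
independent of the size of the entries has been proved for any of these maps.
(For the different regime of permutations see \cite{tis}.)

\smallskip

We prove three results. First, we explain why the natural algorithms are
cubic. Their steps are piecewise linear shears that preserve a skew form, and
every algorithm of this kind needs $\binom k3$ steps. Second, the number of
comparisons really needed is much smaller. The commutor has a deterministic
linear decision tree of depth $k^{8/3}$, and a randomized one which never errs
and asks $k^2$ queries on average, both up to logarithmic factors. The latter
bound is optimal up to such factors. Third, we give a deterministic algorithm
that takes $O(k^3/\log^{1/9}k)$ operations in total, using only linear
operations and comparisons on the entries. This answers the question of Pak
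and Vallejo in the negative. The upper bounds also hold for RSK and for the
Sch\"utzenberger involution.

We fall short of a polynomial improvement in total running time. The situation
is like the one reached by Fredman \cite{fre} for shortest paths and by
Gr\o nlund and Pettie \cite{gp} for 3SUM: a polynomial saving in comparisons,
and a logarithmic saving in time.

The closest work on decision trees is by Kane, Lovett and Moran \cite{klm},
see also \cite{hklm}. They find the signs of a \emph{fixed} family of $N$ small
integer forms in $d$ variables with about $d\log N$ queries. Here $d$ is about
$k^2$. Their theorem gives $k^4$ queries when applied to all the forms that may
arise, and $k^3$ when applied to the usual algorithm layer by layer. The
difficulty is that the forms to be tested depend on earlier answers. Our
Theorem~\ref{general} removes this difficulty for a general class of polytopes.

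\smallskip

The paper is organized as follows. Section~2 defines the commutor. Sections 3,
4 and 5 state the results on shears, on decision trees and on running time.
All proofs are collected in Section~6, and Section~7 contains final remarks.

\section{Hives and the commutor}

A \emph{Littlewood-Richardson triangle} of size $k$ is a real array
$A=(a_{ij})_{0\le i\le j\le k}$ with $a_{00}=0$, with $a_{ij}\ge0$ for
$1\le i<j$, and with
\[
\sum_{p=0}^{i-1}a_{pj}\ge\sum_{p=0}^{i}a_{p\,j+1},\qquad
\sum_{q=i}^{j}a_{iq}\ge\sum_{q=i+1}^{j+1}a_{i+1\,q}\qquad(1\le i\le j<k).
\]
Its \emph{type} $(\lambda,\mu,\nu)$ is given by $\lambda_j=\sum_p a_{pj}$,
$\mu_j=a_{0j}$ and $\nu_i=\sum_q a_{iq}$. We always assume $\nu_k\ge0$, so that
$a_{jj}\ge0$. There are $c^\lambda_{\mu\,\nu}$ integer triangles of type
$(\lambda,\mu,\nu)$. The \emph{hive} of $A$ is the array $H=(h_{ij})$ with
$h_{ij}=\sum_{p=0}^i\sum_{q=p}^j a_{pq}$. One passes between $A$ and $H$ in
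$O(k^2)$ additions and subtractions \cite{pv1}.

Let $M=(m_{pq})$ be a non-negative real matrix. A \emph{chain} is a set of
cells along which both coordinates increase weakly. Let $G_r(M)$ be the largest
sum of entries over a union of $r$ chains, and let $M[q]$ consist of the first
$q$ columns of $M$. The \emph{Greene table} of a $k\times k$ matrix is the list
of the numbers $G_r(M[q])$, for $0\le q,r\le k$. For an integer matrix,
Greene's theorem \cite{gre} says that $G_r(M[q])$ is the number of letters at
most $q$ in the first $r$ rows of the RSK insertion tableau. The recording
tableau is given in the same way by the transpose of $M$.

Write $G_r(p,q)$ for $G_r$ of the upper left $p\times q$ submatrix. The local
rule for RSK (see \cite{kra}) reads
\begin{multline}\label{local}
G_r(p,q)+G_{r-1}(p-1,q-1)=m_{pq}\\
+\max\bigl\{G_r(p-1,q)+G_{r-1}(p,q-1),\ G_{r-1}(p-1,q)+G_r(p,q-1)\bigr\},
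\end{multline}
with $G_r(p,q)=0$ when $pqr=0$. This computes the Greene table in $O(k^3)$
operations. Here and below, identities known for integer arrays extend to real
ones by homogeneity and continuity.

Given $A$, let $M_A$ be the $k\times k$ matrix with $m_{pq}=a_{p\,k+1-q}$ for
$p+q\le k+1$, and zeros elsewhere. The \emph{commutor} $\rho$ sends $H$ to
the array
\begin{equation}\label{rho}
h'_{ij}=h_{ii}+G_{j-i}\bigl(M_A[k-i]\bigr).
\end{equation}
For $1\le p<q<r\le k$, the \emph{move} $(p,q,r)$ changes the three entries
$(a,b,c)=(a_{pq},a_{pr},a_{qr})$ by the rule
\begin{equation}\label{move}
(a,b,c)\longmapsto\bigl(a+b-\min(a,c),\ \min(a,c),\ c+b-\min(a,c)\bigr).
\end{equation}
We use the following known facts.

\begin{theorem}[\cite{pv2,hk,kti,bz,lus}]\label{known}
{\rm(a)} The map $\rho$ is a bijection from the hives of type
$(\lambda,\mu,\nu)$ onto the hives of type $(\lambda,\nu,\mu)$, and restricts
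to a bijection between the integer ones.

{\rm(b)} On the entries $a_{pq}$ with $1\le p<q$, it acts by performing all
$\binom k3$ moves $(p,q,r)$ in lexicographic order.
\end{theorem}

Let us explain how this matches the references. Take the tableau with $a_{pq}$
letters $q$ in row $p$. The Greene table of $M_A$ describes its image under the
Sch\"utzenberger involution. So (\ref{rho}) is the second fundamental symmetry
of \cite{pv2}, which is the crystal commutor \cite{hk}. The latter is
Kashiwara's involution \cite{kti}. The $a_{pq}$ are Lusztig's coordinates for
the lexicographic order of the roots $e_p-e_q$, and the involution is the
transition to the opposite order \cite{bz,lus}. The moves reverse the order
step by step. Just before the move $(p,q,r)$, up to exchanges of adjacent
orthogonal roots, the roots $e_p-e_q$, $e_p-e_r$, $e_q-e_r$ are consecutive in
this order, and the move reverses them.

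For example, there are two integer triangles with $\lambda=(3,2,1)$ and
$\mu=\nu=(2,1,0)$. Their entries $(a_{12},a_{13},a_{23})$ are $(1,0,1)$ and
$(0,1,0)$, and $\rho$ exchanges them.

\section{Shears}

Every non-negative array $(a_{pq})_{1\le p<q\le k}$ occurs in an LR triangle,
provided that $\mu$ and $\nu$ have large gaps. So in this section we regard
$\rho$ as a map on the non-negative orthant of the space $E$ with one basis
vector $f_\alpha$ for each positive root $\alpha=e_p-e_q$. An order $\prec$ of
the roots defines a skew form on $E$ by
\[
\omega_\prec(f_\alpha,f_\beta)=\tfrac12(\alpha,\beta)\quad\text{for }
\alpha\prec\beta .
\]
Let $\omega$ be the form of the lexicographic order. A \emph{shear} is a map
\[
s(x)=x+\varepsilon\max\bigl(0,\xi(x)\bigr)\,v,
\]
where $\varepsilon=\pm1$, the vector $v$ is integral, and
$\xi=\omega(v,\cdot\,)$ is a primitive integer form. Since $\xi(v)=0$, both
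linear pieces of $s$ are unimodular and preserve $\omega$.

A \emph{shear program} of length $N$ is a composition $L\circ s_N\circ\dots
\circ s_1$ of $N$ shears and an invertible linear map $L$. One may also insert
unimodular changes of coordinates between the shears, transporting the form
along; by conjugation they can all be moved to the end. The move (\ref{move})
is a shear followed by such a change of coordinates. Tropical cluster mutations
have the same shape, but our shears need not come from any cluster structure.

We call $s_j$ \emph{active} at $x$ if $\xi_j(s_{j-1}\cdots s_1x)>0$. The
\emph{index} $n(x)$ is the sum of the signs $\varepsilon_j$ of the active
shears. A point is \emph{generic} if it avoids the finitely many hyperplanes
$\ker(\xi_j\circ J)$, where $J$ is a linear piece of $s_{j-1}\cdots s_1$.

\begin{lemma}\label{index}
Let $x,x'$ be generic points of an open convex set $U$. Then $n(x)-n(x')$
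depends only on the map that the program computes on $U$. It is zero if this
map is linear.
\end{lemma}

This is a piecewise linear counterpart of the count of tropical signs in the
dilogarithm identities for cluster algebras \cite{nak}. It gives a sharp bound.

\begin{theorem}\label{cubic}
The shortest shear program that computes $\rho$ on the positive orthant has
length exactly $\binom k3$.
\end{theorem}

\section{Decision trees}

A \emph{linear decision tree} asks adaptively for the signs of linear forms in
the input. Each leaf carries a linear map, which must give the correct output
on all inputs that reach this leaf. A \emph{randomized} tree may also toss
coins, but it must always be correct. Its cost is the expected number of
queries on the worst input.

\begin{theorem}\label{random}
The Greene table of a $k\times k$ matrix, and hence the commutor, is computed
by a randomized tree of cost $O(k^2\log^4k)$. Every randomized tree for the
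commutor has cost at least $\binom{k-1}2$.
\end{theorem}

The upper bound is a special case of a theorem on lattice polytopes. Let
$W\ge d\ge2$ and $V\subseteq\{0,1,\dots,W\}^d$. For $v\in V$ put
\[
C_v=\bigl\{\,y\in\R^d_{\ge0}\ :\ \ip vy\ge\ip uy\text{ for all }u\in V\bigr\}.
\]

\begin{theorem}\label{general}
Suppose that each $C_v$ is defined by a set $T_v$ of at most $W$ inequalities
$\ip ty\ge0$, with $t\in\Z^d$ and $\|t\|_\infty\le W$. Then there is a
randomized tree of cost $O(d\log^4W)$ which, given $y\in\R^d_{\ge0}$, finds
$v$ with $y\in C_v$.
\end{theorem}

Note that the sets $T_v$ may together contain exponentially many inequalities.
Without randomness we still have a polynomial saving.

\begin{theorem}\label{determ}
The Greene table of a $k\times k$ matrix, and hence the commutor, is computed
by a deterministic tree of depth $O(k^{8/3}\log^5k)$.
\end{theorem}

\section{Running time}

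Decision trees ignore the cost of choosing a query and of evaluating it. We now
count everything. The entries are real numbers. At unit cost they may be added,
subtracted, compared, or multiplied by a rational constant with $O(\log k)$
bits. Bookkeeping is done with the usual operations on words of $O(\log k)$
bits, also at unit cost. We do not allow products of two entries, or access to
their digits.

\begin{theorem}\label{time}
There is a deterministic algorithm which computes the Greene table of any
non-negative $k\times k$ matrix in $O(k^3/\log^{1/9}k)$ operations.
\end{theorem}

By Section~2, the Greene table determines the following maps in $O(k^2)$
further operations. Tableaux are given by the number of occurrences of each
letter in each row.

\begin{corollary}
The commutor on hives of size $k$, the RSK correspondence on $k\times k$
matrices, and the Sch\"utzenberger involution on tableaux with $k$ letters can
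all be computed in $O(k^3/\log^{1/9}k)$ operations. In particular, there is no
$\Omega(k^3)$ lower bound for the symmetry
$c^\lambda_{\mu\,\nu}=c^\lambda_{\nu\,\mu}$.
\end{corollary}

\section{Proof of results}

\begin{proof}[\bf Proof of Lemma \ref{index}]
Suppose two programs agree on $U$. Move $x$ and $x'$ slightly, so that the
segment between them crosses the hyperplanes of both programs one at a time.
It suffices to treat one crossing. Let $\eta$ be the primitive integer form
that defines the hyperplane, negative before the crossing and positive after
it. Let $J_j^-$ and $J_j^+$ be the linear pieces of $s_j\cdots s_1$ on the two
sides, and let $m_j$ be the change in the index of the first $j$ shears. We
claim that there are vectors $u_j$ with
\[
J_j^+=J_j^-(I+u_j\otimes\eta),\qquad \eta(u_j)=0,\qquad
\omega(u_j,\cdot\,)=m_j\eta .
\]
Take $u_0=0$. If $\xi_j\circ J^-_{j-1}$ does not vanish at the crossing point,
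then $s_j$ is in the same state on both sides, and we take $u_j=u_{j-1}$.

Otherwise $\xi_j\circ J_{j-1}^-=\sigma\eta$ with $\sigma=\pm1$, since both
forms are primitive. Also $\xi_j\circ J_{j-1}^+=\sigma\eta$, since
$\eta(u_{j-1})=0$. So $s_j$ is switched on if $\sigma=1$ and off if
$\sigma=-1$, and $m_j=m_{j-1}+\sigma\varepsilon_j$. Put
$w=(J_{j-1}^-)^{-1}v_j$. Then $\omega(w,\cdot\,)=\sigma\eta$, so $\eta(w)=0$,
and
\[
(I+\varepsilon_jv_j\otimes\xi_j)\,J_{j-1}^-
=J_{j-1}^-(I+\sigma\varepsilon_jw\otimes\eta).
\]
For either value of $\sigma$, the claim follows with
$u_j=u_{j-1}+\varepsilon_jw$.

Finally, $(LJ_N^-)^{-1}LJ_N^+=I+u_N\otimes\eta$ depends only on the map
computed. Hence so do $u_N$ and $m_N$, and they vanish if the map is linear.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cubic}]
Consider one move. Let $\alpha\prec\alpha+\beta\prec\beta$ be its three
consecutive roots in the current order, let $(a,b,c)$ be the corresponding
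coordinates, and let $\prec'$ be the order after the move. Exchanging adjacent
orthogonal roots does not change $\omega_\prec$. Put
$v=f_\alpha-f_{\alpha+\beta}+f_\beta$. Any other root $\gamma$ precedes or
follows all three, so $\omega_\prec(v,f_\gamma)=0$. From
$(\alpha,\alpha+\beta)=(\alpha+\beta,\beta)=1$ and $(\alpha,\beta)=-1$ we get
$\omega_\prec(v,x)=a-c$.

The move (\ref{move}) is the shear $x\mapsto x-\max(0,a-c)v$, followed by the
reflection $x\mapsto x+(b-a)v$. This reflection acts by
\[
f_\alpha\mapsto f_{\alpha+\beta}-f_\beta,\qquad
f_{\alpha+\beta}\mapsto f_\alpha+f_\beta,\qquad f_\beta\mapsto f_\beta,
\]
and fixes the other basis vectors. Comparing the values on pairs of basis
vectors shows that it carries $\omega_\prec$ to $\omega_{\prec'}$. By
Theorem~\ref{known}(b), the map $\rho$ is therefore a shear program of length
$\binom k3$. All its signs are $-1$, and the shear of the move $(p,q,r)$ is
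active when $a_{pq}>a_{qr}$ at the time of that move.

Now take the arrays $x_{pq}=k+1-q$ and $x'_{pq}=p$. For $x$, every move sees
$a>b=c$. For $x'$, every move sees $a=b<c$. In both cases the move changes
nothing. So all shears are active near $x$ and none is active near $x'$, and
the indices differ by $\binom k3$. By Lemma~\ref{index}, the same difference
occurs in every shear program for $\rho$. Each shear contributes at most one to
it.
\end{proof}

\medskip
The next lemma is due to Kane, Lovett and Moran \cite{klm}. We include their
argument, since we will need the structure of the tree.

\begin{lemma}\label{batch}
Let $W\ge d\ge2$, and let $T$ be a set of at most $W$ integer forms on $\R^d$
with coefficients at most $W$ in absolute value. The signs of all forms in $T$
at a point $y$ can be found with $O(d\log^4W)$ queries. The tree works in
$O(\log W)$ stages. Each stage evaluates $O(d\log^2W)$ forms from $T$, finds
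their signs and sorts their absolute values.
\end{lemma}

\begin{proof}[\bf Proof]
Say that a form is \emph{inferred} from a list of forms if its sign at $y$ is
determined by their signs and the order of their absolute values. We first show
that, for some $m=O(d\log W)$, among any $m$ forms of $T$ one is inferred from
the others. If more than $d$ of them vanish at $y$, use a linear dependence.
Otherwise, after changing signs, we have $0<t_1(y)\le\dots\le t_l(y)$ with
$l\ge m-d$. Choose $m$ so that $2^{l-1}>(4Wl+1)^d$. Then two different subsets
of the differences $t_{i+1}-t_i$ have the same sum. So for some $j$,
\[
t_j=t_1+\sum_{i\le j-2}c_i\,(t_{i+1}-t_i)\quad\text{with }c_i\in\{0,1,2\},
\]
and $t_j$ is inferred.

Among $2m$ forms, at least half are thus inferred from the others. By
averaging, every multiset $S$ of forms has a list of $2m-1$ members from which
half of $S$ is inferred. Let $T'$ be the set of forms whose sign is still
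unknown. There are $W^{O(m)}$ lists of this length in $T'$, together with
possible outcomes, and each defines a subset of inferred forms. By Hoeffding's
inequality, some multiset $S$ in $T'$ of size $O(m\log W)$ approximates the
densities of all these subsets within $1/4$. Sorting $S$ then infers a quarter
of $T'$, whatever $y$ is. Such an $S$ can be found by exhaustive search in time
$2^{O(d\log^3W)}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{general}]
We maintain a set of approximate descriptions of $y$ and a set of candidates
for $v$. Each phase asks $O(\log W)$ queries, and either halves the first set
or halves the volume of the second. The ingredients are classical: the halving
method of learning theory, random projections, and bases of maximal volume.

We may assume that $W$ is large. Put $\delta=W^{-3}$, $\theta=W^{-7}$ and
$\epsilon=W^{-17}$. All queries below have integer coefficients bounded by a
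fixed power of $W$. By Cramer's rule, the signs of all such forms at $y$ agree
with their signs at some integer point with entries $W^{O(d)}$. So we may
assume that $y$ is such a point. Fix $v^*$ with $y\in C_{v^*}$.

\smallskip\noindent\emph{Step 1: a small set of approximations.}
We construct a set $\mathcal N\subset\R^d$ of size $W^{O(d)}$, independent of
$y$, which contains a point $z^*$ with
\begin{equation}\label{model}
|\ip{v^*-u}{y-z^*}|\le\epsilon\,\ip{v^*-u}y\qquad\text{for all }u\in V.
\end{equation}
The forms in $T_{v^*}$ span the dual space, since $C_{v^*}$ is pointed. Choose
a basis $t_1,\dots,t_d$ among them as follows. First take a basis of the span
of those vanishing at $y$. Then complete it so as to maximize the absolute
value of the determinant, divided by the product of the nonzero values
$t_j(y)$. By Cramer's rule, every $t\in T_{v^*}$ equals $\sum\alpha_jt_j$ with
$|\alpha_j|\,t_j(y)\le t(y)$ for all $j$.

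Define $z^*$ by rounding each nonzero $t_j(y)$ down to a power of
$1+\epsilon/d$, and keeping the zero values. Then
$|t(y)-t(z^*)|\le\epsilon\,t(y)$ for all $t\in T_{v^*}$. By Farkas' lemma,
$v^*-u$ is a non-negative combination of $T_{v^*}$, and (\ref{model}) follows.
There are $W^{O(d)}$ choices for $v^*$, for the basis and for the rounded
values. Let $\mathcal N$ be the set of all points so obtained.

\smallskip\noindent\emph{Step 2: one phase.}
We keep sets $\mathcal M\subseteq\mathcal N$ and $S\subseteq V$, initially
equal to $\mathcal N$ and $V$. Let $m$ be the dimension of the span of $S-S$.
Choose a basis $b_1,\dots,b_m\in S-S$ of maximal volume. Every element of $S-S$
then has coordinates in $[-1,1]$ in this basis. For $x\in\R^d$ write
$\hat x=(\ip{b_1}x,\dots,\ip{b_m}x)$, and let $\|\cdot\|$ be the maximum norm.

Pick $g,g'\in\{-W^3,\dots,W^3\}^m$ uniformly and independently, and put
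\[
R(x)=\ip{g'}{\hat x}\big/|\ip g{\hat x}|.
\]
Ask for the sign of $\ip g{\hat y}$. If it is zero, stop and propose any
element of $S$. Otherwise use binary search over the multiples of $\theta$ in
$[-W^4,W^4]$ to find $R_0$, which is within $\theta$ of $R(y)$ if
$|R(y)|\le W^4$. This takes $O(\log W)$ queries. Keep in $\mathcal M$ only the
points $z$ for which $R(z)$ is defined and $|R(z)-R_0|\le2\theta$. If none is
left, stop and report failure. If more than half are left, choose one of them,
$z$, uniformly at random, and replace $S$ by
\[
S'=\Bigl\{u\in S\ :\ \ip uz\ge\max_{u'\in S}\ip{u'}z-m\delta\|\hat z\|\Bigr\}.
\]

\smallskip\noindent\emph{Step 3: there are $O(d\log W)$ phases.}
The set $\mathcal M$ can be halved only $O(d\log W)$ times. To count the other
phases, let $D(S)$ be the index of the lattice generated by $b_1,\dots,b_m$ in
the lattice of all integer points of their span. Then $1\le D(S)\le d!\,W^d$.
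Let $b_1',b_2',\dots$ be the basis chosen for $S'$. Extending it to a basis by
elements of $S-S$ cannot decrease its index, so $D(S')\le D(S)$.

Suppose that the dimension does not drop, and write $b_i'=\sum\alpha_{ij}b_j$.
Choose $j_0$ with $|\hat z_{j_0}|=\|\hat z\|$. Replace column $j_0$ of the
matrix $\alpha$ by $\alpha\hat z/\hat z_{j_0}$. This does not change the
determinant, and the new column has entries at most $m\delta$ in absolute
value. Each cofactor along this column is the relative volume of $m$ elements
of $S-S$, so it is at most $1$ in absolute value. Hence
$D(S')/D(S)=|\det\alpha|\le m^2\delta\le1/2$. In every case $m+\log_2D(S)$
drops by at least one.

\smallskip\noindent\emph{Step 4: errors are rare.}
Suppose that $z^*\in\mathcal M$ and $v^*\in S$ at the start of a phase. If
$\hat y=0$, all elements of $S$ are optimal and the proposal is correct.
Otherwise rescale so that $\|\hat y\|=1$. We show that, with probability
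$1-O(W^{-3})$, the algorithm does not stop and both memberships are preserved.

Condition on all coordinates of $g$ except one where $\hat y$ is $\pm1$. This
shows that $|\ip g{\hat y}|\ge1$ with probability at least $1-W^{-3}$. Fix
such a $g$. Then $|R(y)|\le W^4$, so $|R(y)-R_0|\le\theta$. For $u\in S$ we
have $\ip{v^*-u}y\le m$, so (\ref{model}) gives
$\|\hat z^*-\hat y\|\le2m\epsilon$. Therefore
$|R(z^*)-R(y)|=O(W^9\epsilon)\le\theta$, and $z^*$ is kept.

Call $z$ \emph{far} if $\hat z\ne0$ and
$\bigl\|\hat z/\|\hat z\|-\hat y\bigr\|>\delta$. For a far point with $R(z)$
defined, we have $R(z)-R(y)=\ip{g'}w$, where
\[
w=\frac{\hat z}{|\ip g{\hat z}|}-\frac{\hat y}{|\ip g{\hat y}|},\qquad
\|w\|\ge\frac\delta{2\,|\ip g{\hat y}|}\ge\frac\delta{2mW^3}.
\]
Here we used the inequality $\bigl\|p/\|p\|-q/\|q\|\bigr\|\le2\|p-q\|/\|q\|$.
The point $z$ is kept only if $|\ip{g'}w|\le3\theta$. Conditioning on all
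coordinates of $g'$ but one, we see that this has probability at most
$6m\theta/\delta+W^{-3}=O(W^{-3})$. So the probability that more than half of
$\mathcal M$ is kept and the chosen point is far is also $O(W^{-3})$. If the
chosen $z$ is not far, then for all $u\in S$,
\[
\ip{u-v^*}z/\|\hat z\|\le\ip{u-v^*}y+m\delta\le m\delta,
\]
so that $v^*\in S'$.

\smallskip\noindent\emph{Step 5: verification.}
By Steps 3 and 4, after $O(d\log^2W)$ queries we have proposed a correct $v$
with probability at least $1/2$. Check the inequalities $T_v$ by
Lemma~\ref{batch}. If the check fails, or nothing was proposed, start again.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{random}]
Let $d=k^2$ and $W=2k^3$. The function
\[
\Phi(M)=\sum_{1\le p,q,r\le k}G_r(p,q)
\]
is a sum of $k^3$ maxima of forms with coefficients $0$ and $1$. So it is a
maximum of forms with coefficients in $\{0,\dots,k^3\}$. Let $V$ consist of
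those forms that equal $\Phi$ on a full-dimensional part of the orthant. Then
$\Phi=\max_{v\in V}\ip v\cdot$ on the orthant.

Fix $v\in V$. A sum of convex functions is linear only if each term is. So on
$C_v$ each $G_r(p,q)$ is a linear form, with coefficients $0$ and $1$. In each
instance of (\ref{local}), one of the two arguments of the maximum must then
dominate on all of $C_v$. This gives $k^3$ inequalities with coefficients in
$\{-2,\dots,2\}$. Conversely, if a non-negative matrix satisfies them, then
(\ref{local}) shows by induction that each $G_r(p,q)$ is given by the same
form, so the matrix lies in $C_v$. Thus Theorem~\ref{general} applies, and $v$
determines the linear map to be output.

For the lower bound, fix $\mu$ and $\nu$ with large gaps and work in $E$. Let
$C$ be the open cone where all shears in the proof of Theorem~\ref{cubic} are
active. The forms defining $C$ vanish at the all-ones array $\mathbf 1$, which
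lies in the closure of $C$. Let $U$ be the subspace spanned by the
$\binom{k-1}2$ coordinates $a_{qr}$ with $q\ge2$. The move $(1,q,r)$ is the
first one to involve $a_{qr}$. So the forms of the moves $(1,q,r)$ are
triangular on $U$, and have no common zero there except $0$.

Take $y\in C$ at random very close to $\mathbf 1$. Almost surely no nonconstant
query vanishes at $y$. If a run asks fewer than $\dim U$ queries, they are all
constant along some $u\in U$ with $\|u\|=1$. Then $\rho$ is given by one linear
map on a convex neighborhood of the segment from $y-u/2$ to $y+u/2$. As $y$ is
close to $\mathbf 1$, this segment leaves the closure of $C$. But the index is
$-\binom k3$ on $C$ and larger outside. This contradicts Lemma~\ref{index}.
\end{proof}

\medskip
For the deterministic tree we need to solve a single instance with few
comparisons. The following lemma adapts the contraction argument of Orlin
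\cite{orl}.

\begin{lemma}\label{jump}
For fixed $q$ and $r$, a union of $r$ chains of largest weight in $M[q]$ can be
found by a tree with $O(k^2\log k)$ queries. All these queries together can be
evaluated in $O(k^2\log k)$ operations on the entries.
\end{lemma}

\begin{proof}[\bf Proof]
Reverse the order of the rows, so that an antichain increases strictly in both
coordinates. Consider the integer arrays $f(i,j)$, with $0\le i\le k$ and
$0\le j\le q$, that vanish for $ij=0$, increase weakly in both coordinates, and
satisfy
\[
f(i,j)-f(i-1,j-1)\le1,\qquad f(k,q)\le r .
\]
Let $X(f)$ be the set of cells where $f(i,j)-f(i-1,j-1)=1$. The cells of $X(f)$
with a given value of $f$ form a chain, so $X(f)$ is a union of $r$ chains.
Conversely, let $X$ be a union of $r$ chains, and let $f(i,j)$ be the size of
its largest antichain in $[1,i]\times[1,j]$. Then $f$ is such an array and
$X\subseteq X(f)$. So we have to maximize
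$\sum m_{ij}\bigl(f(i,j)-f(i-1,j-1)\bigr)$. This has the form $\ip yf$ with
$\sum_uy(u)=0$, over $n=O(k^2)$ positions $u$; we may assume $n\ge10$. Up to
adding a constant to $f$, all constraints have the form $f(u)-f(w)\le c$ with
$c$ an integer, so the feasible polytope is integral.

We maintain a face of this polytope that contains all maximizers. We also
maintain a partition of the positions into \emph{clusters}, within which the
differences of $f$ are fixed by the face. The clusters are kept in a balanced
search tree, ordered by $|y(C)|$, where $y(C)=\sum_{u\in C}y(u)$. Let
$\Delta=\max|y(C)|$. If $\Delta=0$, any vertex of the face is optimal.
Otherwise put $\kappa=\Delta/n^5$. For each cluster with $|y(C)|\ge\kappa$, use
binary search to round $y(C)$ to a multiple $\tilde y(C)$ of $\kappa$, with
error at most $\kappa$. Put $\tilde y(C)=0$ for the other clusters, and adjust
one value so that the total is zero. Then
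$\sum_C|y(C)-\tilde y(C)|\le2n\kappa$.

The dual linear program is a minimum cost flow problem. It has one node for
each cluster and one arc of unlimited capacity for each constraint, and its
supplies are $y(C)$. Without any query, find an optimal flow for the supplies
$\tilde y$ that uses fewer than $n$ arcs. Routing $y-\tilde y$ along shortest
residual paths turns it into an optimal flow for $y$, and changes the flow on
each arc by at most $n\kappa$. By complementary slackness, every arc carrying
more than $n\kappa$ is a constraint which is tight at all maximizers. Impose
these equalities and merge the ends of these arcs. Every resulting cluster
satisfies
\[
|y(C)|\le n^2\kappa+2n\kappa\le3\Delta/n^3 .
\]
So two rounds reduce $\Delta$ by a factor larger than $n^5$, and no cluster is
subjected to binary search more than twice. At most $2n$ clusters are ever
formed. Each costs $O(\log n)$ comparisons and operations, including those in
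the search tree.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{determ}]
We use a network in the style of Frank \cite{fra}. Each cell $(i,j)$ has an
entrance and an exit. They are joined by an arc of capacity $1$ and profit
$m_{ij}$, and by a parallel arc of unlimited capacity. Arcs of unlimited
capacity lead from the exit of $(i,j)$ to the entrances of $(i+1,j)$ and
$(i,j+1)$. There is one more node $s$. An arc of capacity $r$ leads from $s$ to
the entrance of $(1,1)$. An arc leads from the exit of $(k,j)$ to $s$, with
capacity $1$ if $j\le q$ and capacity $0$ otherwise. All profits not mentioned
are zero.

The largest profit of an integer circulation is $G_r(M[q])$. Indeed, a
circulation consists of at most $r$ paths through $M[q]$. Conversely, given a
union of $r$ chains, label each of its cells by the size of its largest
antichain whose leftmost cell is the given one. The cells with label $t$ form a
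chain in the first $q+1-t$ columns, so they lie on a path ending at
$(k,q+1-t)$.

Increasing $q$ or $r$ by one increases a single capacity by one. An optimal
circulation is then updated by pushing one unit around a most profitable
residual cycle through that arc, if its profit is positive. The old residual
network has no cycle of positive profit. So its best paths between all pairs of
nodes are found by repeated squaring, in $O(\log k)$ rounds. Each round needs
the signs of $k^{O(1)}$ forms, which have integer coefficients $O(k^2)$ and are
known before the round starts.

Let $D=\lceil k^{2/3}\rceil$. Apply Lemma~\ref{jump} to the $O(k^{2/3})$ pairs
$(q,r)$ in which both numbers are multiples of $D$. This takes
$O(k^{8/3}\log k)$ queries. Every other pair is reached from one of these by
fewer than $2D$ unit increases. Perform the updates for all pairs in parallel.
There are $O(D\log k)$ rounds, and each still involves only $k^{O(1)}$ forms.
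By Lemma~\ref{batch}, a round takes $O(k^2\log^4k)$ queries.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{time}]
As in \cite{fre}, we cut the problem into pieces small enough for their
decision tree to be built in advance. Let $b=\lfloor\log^{0.37}k\rfloor$. After
adding zero rows and columns, we may assume that $b$ divides $k$.

\smallskip\noindent\emph{Step 1: cutting into pieces.}
For a matrix $Z$, let $N(Z)$ be the matrix of the same size whose $r$-th row
from the bottom has $q$-th entry
\[
G_r(Z[q])-G_{r-1}(Z[q])-G_r(Z[q-1])+G_{r-1}(Z[q-1]).
\]
This carries the same information as the Greene table. Write $Z\cdot Z'$ for
$Z$ placed on top of $Z'$. Read the rows of an integer matrix, from the top, as
weakly increasing words in the column indices. Then $N(Z)$ is the row word of
the insertion tableau. Two standard properties of row insertion \cite{ful}
give the following rules.

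(i) Suppose that $T\cdot T'$ is a value of $N$, and that
$N(T'\cdot X)=X'\cdot Y$, where $T',X,X',Y$ have $b$ rows each. Then
$N(T\cdot T'\cdot X)=N(T\cdot X')\cdot Y$. Indeed, the first $b$ rows of the
tableau evolve independently of the lower ones, and the word bumped out of them
is Knuth equivalent to $X'$.

(ii) We have $G_r(Z\cdot Z')=G_r(N(Z)\cdot Z')$, since Knuth equivalence is a
congruence.

By (i), we can insert the rows of $M$ in blocks of $b$, and pass each block
through the tableau $b$ rows at a time. Let the $i$-th block of $M$ meet the
$j$-th block of the tableau at time $i+j$. Then $N(M)$ is obtained in $O(k/b)$
rounds, each of which applies $N$ to $O(k/b)$ independent matrices of size
$2b\times k$.

Scan each of these matrices from left to right, $2b$ columns at a time. The
numbers $G_r$ are invariant under transposition. So by (ii), the part already
scanned may be replaced by a $2b\times2b$ matrix: transpose it, apply $N$,
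delete the zero rows at the top, and transpose back. A step of the scan thus
needs the Greene tables of a $2b\times4b$ matrix and of its transpose.

Altogether we need $O((k/b)^3)$ Greene tables of size $4b$, and $O(b^2)$
further operations for each. They come in $O((k/b)^2)$ groups, and the
instances in a group are independent of each other.

\smallskip\noindent\emph{Step 2: processing a group.}
Build the tree of Theorem~\ref{determ} for size $4b$, discarding branches with
inconsistent answers. It has $2^{O(b^{8/3}\log^5b)}=k^{o(1)}$ nodes, and each
node is constructed in time $k^{o(1)}$. Put $d=16b^2$. By Lemmas \ref{batch}
and \ref{jump}, a path through the tree involves $b^{8/3+o(1)}$ single
operations on the entries, and $b^{2/3+o(1)}$ \emph{matrix steps}. A matrix
step multiplies the input vector by a known matrix with $d^{1+o(1)}$ rows and
integer entries $d^{O(1)}$. The evaluation of the output at a leaf is one more
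matrix step.

Send all instances of a group down the tree together, keeping a list of
instances at each node. Lotti and Romani \cite{lr} proved that for every
$\epsilon>0$ there is a $t$ such that a $d\times d$ matrix can be multiplied by
a $d\times d^t$ matrix in $O(d^{t+1+\epsilon})$ operations, by a bilinear
algorithm over $\mathbb Q$. Our first factor is known, so every multiplication
in this algorithm is by a rational constant with $O(\log d)$ bits. Apply it at
each matrix step to blocks of $d^t$ instances, padding the last block. The cost
is $d^{1+\epsilon+o(1)}$ per instance, plus $d^{O(1)}$ per node.

For small $\epsilon$, an instance therefore costs $O(b^{8/3+0.01})$, and a
group has an overhead of $k^{o(1)}$. The total is
\[
O\bigl((k/b)^3\,b^{8/3+0.01}\bigr)+k^{2+o(1)}=O\bigl(k^3/\log^{1/9}k\bigr).
\qedhere
\]
\end{proof}

\section{Final remarks}

The main problem left open is whether the commutor can be computed in
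$O(k^{3-\epsilon})$ operations in total. Theorem~\ref{random} shows that
counting comparisons cannot rule this out, and cannot even rule out a nearly
quadratic algorithm. Our algorithm saves only a logarithmic factor because it
stores a whole decision tree, and because it needs many instances at the same
node in order to evaluate the queries cheaply.

Theorem~\ref{cubic} says what a faster algorithm must give up. It cannot work
in place by shears, however cleverly they are chosen and even if linear maps
are free. The algorithm of Section~5 copies its data and discards most of what
it computes. Note also that our two lower bounds concern the commutor itself,
and not every conceivable bijection between hives of types $(\lambda,\mu,\nu)$
and $(\lambda,\nu,\mu)$.

Finally, we do not know whether randomness is needed in Theorem~\ref{general}.
It lets us test, with $O(\log W)$ queries, that a vector points in an expected
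direction. For the commutor, the deterministic decision tree complexity lies
between $\binom{k-1}2$ and $O(k^{8/3}\log^5k)$.

\bigskip
\noindent{\bf Keywords}: Littlewood-Richardson rule, hives, crystal commutor,
RSK correspondence, linear decision trees

{\small
\begin{thebibliography}{99}

\bibitem{akt} O. Azenhas, R. C. King and I. Terada, The involutive nature of
the Littlewood-Richardson commutativity bijection, arXiv:1603.05037.

\bibitem{bz} A. Berenstein and A. Zelevinsky, Canonical bases for the quantum
group of type $A_r$ and piecewise-linear combinatorics, {\em Duke Math. J.}
{\bf 82} (1996), 473--502.

\bibitem{dk} V. I. Danilov and G. A. Koshevoy, The Robinson-Schensted-Knuth
correspondence and the bijections of commutativity and associativity,
{\em Izv. Math.} {\bf 72} (2008), 689--716.

\bibitem{fra} A. Frank, On chain and antichain families of a partially ordered
set, {\em J. Combin. Theory Ser. B} {\bf 29} (1980), 176--184.

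\bibitem{fre} M. L. Fredman, New bounds on the complexity of the shortest path
problem, {\em SIAM J. Comput.} {\bf 5} (1976), 83--89.

\bibitem{ful} W. Fulton, {\em Young Tableaux}, Cambridge Univ. Press, 1997.

\bibitem{gre} C. Greene, An extension of Schensted's theorem, {\em Adv. Math.}
{\bf 14} (1974), 254--265.

\bibitem{gp} A. Gr\o nlund and S. Pettie, Threesomes, degenerates, and love
triangles, {\em J. ACM} {\bf 65} (2018), Art. 22.

\bibitem{hk} A. Henriques and J. Kamnitzer, The octahedron recurrence and
$\mathfrak{gl}_n$ crystals, {\em Adv. Math.} {\bf 206} (2006), 211--249.

\bibitem{hklm} M. Hopkins, D. M. Kane, S. Lovett and G. Mahajan, Point location
and active learning: learning partitions almost optimally, in {\em Proc. FOCS
2020}.

\bibitem{kti} J. Kamnitzer and P. Tingley, A definition of the crystal commutor
using Kashiwara's involution, {\em J. Algebraic Combin.} {\bf 29} (2009),
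261--268.

\bibitem{klm} D. M. Kane, S. Lovett and S. Moran, Near-optimal linear decision
trees for $k$-SUM and related problems, {\em J. ACM} {\bf 66} (2019), Art. 16.

\bibitem{kt} A. Knutson and T. Tao, The honeycomb model of
${\rm GL}_n(\mathbb C)$ tensor products I, {\em J. Amer. Math. Soc.} {\bf 12}
(1999), 1055--1090.

\bibitem{kra} C. Krattenthaler, Growth diagrams, and increasing and decreasing
chains in fillings of Ferrers shapes, {\em Adv. in Appl. Math.} {\bf 37}
(2006), 404--431.

\bibitem{lr} G. Lotti and F. Romani, On the asymptotic complexity of
rectangular matrix multiplication, {\em Theoret. Comput. Sci.} {\bf 23} (1983),
171--185.

\bibitem{lus} G. Lusztig, Canonical bases arising from quantized enveloping
algebras, {\em J. Amer. Math. Soc.} {\bf 3} (1990), 447--498.

\bibitem{nak} T. Nakanishi, Periodicities in cluster algebras and dilogarithm
identities, in {\em Representations of algebras and related topics}, Eur. Math.
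Soc., 2011, 407--443.

\bibitem{orl} J. B. Orlin, A faster strongly polynomial minimum cost flow
algorithm, {\em Oper. Res.} {\bf 41} (1993), 338--350.

\bibitem{pv1} I. Pak and E. Vallejo, Combinatorics and geometry of
Littlewood-Richardson cones, {\em European J. Combin.} {\bf 26} (2005),
995--1008; arXiv:math/0407170.

\bibitem{pv2} I. Pak and E. Vallejo, Reductions of Young tableau bijections,
{\em SIAM J. Discrete Math.} {\bf 24} (2010), 113--145; arXiv:math/0408171.

\bibitem{tis} A. Tiskin, Fast RSK correspondence by doubling search, in
{\em Proc. ESA 2022}.

\end{thebibliography}
}
\end{document}
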